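\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{times}

\newcommand{\ecta}{\ensuremath{\mathsf{ECA}}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\posreal}{\R^{\geq 0}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hclock}[1]{\overleftarrow{x_{#1}}}
\newcommand{\pclock}[1]{\overrightarrow{x_{#1}}}
\newcommand{\cmax}{\mathit{cmax}}
\newcommand{\untime}[1]{\mathsf{Untime}(#1)}
\newcommand{\RegAut}[1]{\mathsf{RegAut}_{\exists}(#1)}
\newcommand{\RegAutD}[1]{\mathsf{RegAut}^{\angle}_{\exists}(#1)}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Event Clock Automata: from Region Paths to Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
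  \emph{Event clock automata} (\ecta) have no finite time abstract
  bisimulation. Geeraerts, Raskin and Sznajder have shown that the
  \emph{existential region automaton} of an \ecta nonetheless accepts
  exactly its untimed language. Their proof introduces a second,
  \emph{weak} semantics and follows each delay through the regions it
  crosses. We give a short, self-contained proof that needs neither.
  The steps that witness a path of the region automaton are first
  \emph{retimed}, each by one increasing bijection of the real line.
  The clock values are then \emph{recomputed} from the resulting
  delays, forwards for history clocks and backwards for prophecy
  clocks.
\end{abstract}

\section{Introduction}

The analysis of \emph{timed automata} \cite{AD94} rests on
\emph{regions}. These form a finite time abstract bisimulation, so a
path of the region automaton can be followed, edge after edge, from any
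valuation of its first region.

\emph{Event clock automata} (\ecta), due to Alur, Fix and Henzinger
\cite{AFH99}, are a determinizable model in which the input word
dictates the values of the clocks. Each letter has a \emph{history
clock}, which measures the time since its last occurrence, and a
\emph{prophecy clock}, which measures the time until its next one.
Prophecy clocks count down, so a value too large for the regions to
record will matter later. Geeraerts, Raskin and Sznajder \cite{GRS11}
have shown that this rules out every finite time abstract bisimulation.
Their main positive result is that regions still give the right
language: the \emph{existential region automaton}, which has an edge
whenever \emph{some} valuation can take the corresponding step, accepts
$\untime{L(A)}$ for every \ecta $A$.

The proof in \cite{GRS11} defines a \emph{weak} semantics, in which
large prophecy clocks change non-deterministically as time elapses. It
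shows that weak runs can be repaired, by tracking each large value to
the first position where it is small (Proposition~2 there). It then
matches delays by weak delays, through a case analysis on adjacent
regions and a decomposition of arbitrary delays (Lemma~2). A last
induction handles the discrete transitions (Theorem~1). The journal
version \cite{GRS14} also relies on a weak semantics; see the account
by Akshay, Gastin, Govind and Srivathsan \cite{AGGS24a}. For the richer
model of generalized timed automata, the latter authors decide liveness
by means of a bisimulation of infinite index, together with a
modification of the valuations along a run \cite{AGGS24b}. Regions with
prophecy clocks also occur in earlier work of Raskin and Schobbens
\cite{RS99}.

In this paper, we prove the theorem of \cite{GRS11} in the ordinary
semantics, from two observations:
\begin{enumerate}
\item \emph{A whole step can be retimed at once.} If two valuations lie
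  in the same region, an increasing bijection of $\R$ that commutes
  with $s\mapsto s+1$ sends one to the other, up to large values. The
  same bijection transports a delay of any length, and the new
  prediction made after it. There are no intermediate regions to
  consider.
\item \emph{Prophecy clocks are history clocks read backwards.} A step
  computes the new history clocks from the old ones, and the \emph{old}
  prophecy clocks from the \emph{new} ones. In these directions clocks
  only grow or are reset, so a disagreement on large values stays
  confined to large values. Repairing a run takes two recurrences.
\end{enumerate}
The idea of correcting large prophecy values after the fact comes from
\cite{GRS11}, and it is implicit in \cite{AFH99} that the clock values
can be read off the timed word. The bijections above are the
\emph{timed automorphisms} of Boja\'nczyk and Lasota \cite{BL12} and of
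Clemente, Lasota and Pi\'orkowski \cite{CLP20}. The latter paper
observes that they preserve the transitions of timed automata, and
relates their orbits to bounded regions. Our contribution is the
argument that combines these ideas. It uses no result from the papers
cited.

After the definitions, we establish the first observation in
Section~\ref{sec:equiv}, and use the second to conclude in
Section~\ref{sec:regions}.

\section{Preliminaries}

The model is that of \cite{GRS11}.

\paragraph{Words and timed words}
Let $\Sigma$ be a finite alphabet. A \emph{timed word} is a pair
$(\tau,w)$, where $w=a_0\cdots a_{n-1}\in\Sigma^*$ and
$\tau_0\leq\cdots\leq\tau_{n-1}$ are in $\posreal$. For a set $L$ of
timed words, $\untime{L}$ is the set of their second components.

\paragraph{Event clocks}
Each $a\in\Sigma$ has a history clock $\hclock{a}$ and a prophecy clock
$\pclock{a}$. A \emph{valuation} $v$ maps every clock to
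$\posreal\cup\{\bot\}$, where $\bot$ stands for `undefined' and is left
unchanged by arithmetic. It is \emph{initial} if all history clocks are
undefined, and \emph{final} if all prophecy clocks are. We write
$v[x:=0]$ for $v$ with $x$ set to $0$. For $t\in\posreal$, the
valuation $v+t$ is obtained by adding $t$ to the history clocks and
subtracting $t$ from the prophecy clocks; it exists provided that no
value becomes negative. A \emph{guard} is a Boolean combination of
$\mathsf{true}$ and of tests $x<c$, $x=c$ and $x>c$ with $c\in\N$.
Tests on undefined clocks are false.

\paragraph{Event-clock automata}
An \ecta $A=\langle Q,q_{\mathit{in}},\Sigma,\delta,\alpha\rangle$ has
a finite set $Q$ of locations, an initial location $q_{\mathit{in}}$, a
set $\alpha\subseteq Q$ of accepting locations, and a finite set
$\delta$ of edges $(q,a,\psi,q')$, where $\psi$ is a guard. We fix $A$,
and a bound $\cmax\in\N$ on the constants in its guards.

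\paragraph{Runs and accepted language}
There is a \emph{step} $(q,v)\step{t,a}(q',v')$, with $t\in\posreal$,
if for some edge $(q,a,\psi,q')$ and some valuation $\overline{v}$,
\begin{equation}\label{eq:step}
  v+t=\overline{v}[\pclock{a}:=0],\qquad
  v'=\overline{v}[\hclock{a}:=0],\qquad
  \overline{v}\models\psi .
\end{equation}
A \emph{run} is a sequence of steps
$(q_0,v_0)\step{t_0,a_0}\cdots\step{t_{n-1},a_{n-1}}(q_n,v_n)$. It
reads the word $a_0\cdots a_{n-1}$ with time stamps
$\tau_i=t_0+\cdots+t_i$. It is \emph{accepting} if
$q_0=q_{\mathit{in}}$, $v_0$ is initial, $q_n\in\alpha$ and $v_n$ is
final. The timed words read by accepting runs form $L(A)$.

\section{Equivalence relations and retimings}\label{sec:equiv}

\paragraph{Regions}
The \emph{date} of a clock $x$ in $v$ is $d_v(x)=-v(x)$ if $x$ is a
history clock, and $d_v(x)=v(x)$ if $x$ is a prophecy clock. It locates
the corresponding event on a time line whose origin is the present.
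Passing from $v$ to $v+t$ subtracts $t$ from \emph{every} date.

A defined clock is \emph{small} in $v$ if $v(x)\leq\cmax$, and
\emph{large} otherwise. Let $\fr{s}=s-\lfloor s\rfloor$. In terms of
dates, the region equivalence of \cite{AD94,GRS11} reads as follows:
$u\approx v$ iff
\begin{itemize}
\item[$(\mathsf{C1})$] $u$ and $v$ have the same undefined clocks;
\item[$(\mathsf{C2})$] each defined clock is large in both, or its
  dates in $u$ and $v$ have the same floor and the same ceiling;
\item[$(\mathsf{C3})$] for all clocks $x,y$ that are small in $u$:
  $\fr{d_u(x)}\leq\fr{d_u(y)}$ iff $\fr{d_v(x)}\leq\fr{d_v(y)}$.
\end{itemize}
The classes of $\approx$ are the \emph{regions}. By $(\mathsf{C1})$ and
$(\mathsf{C2})$, equivalent valuations have the same small clocks and
satisfy the same guards of $A$.

\paragraph{Equality up to large values}
For two maps with the same domain and with values in
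$\posreal\cup\{\bot\}$, we write $m\equiv m'$ if, wherever they differ,
both values are reals greater than $\cmax$. This is an equivalence
relation. On valuations, $u\equiv v$ implies $u\approx v$.

\paragraph{Retimings}
A \emph{retiming} is an increasing bijection $f:\R\to\R$ with $f(0)=0$
and $f(s+1)=f(s)+1$ for all $s$. It fixes the integers, hence preserves
signs, floors and ceilings. It also preserves the order of fractional
parts, since $\fr{f(s)}=f(\fr{s})$. So, applying $f$ to all the defined
dates of $v$ yields a valuation $f\cdot v$, and
\begin{equation}\label{eq:same-region}
  f\cdot v\approx v .
\end{equation}
Up to large values, the whole region of a valuation is obtained in this
way:

\begin{lemma}\label{lem:align}
  If $u\approx v$, then $f\cdot u\equiv v$ for some retiming $f$.
\end{lemma}
\begin{proof}
  Let $f(0)=0$, $f(1)=1$, and $f(\fr{d_u(x)})=\fr{d_v(x)}$ for every
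  small clock~$x$. By $(\mathsf{C2})$, $\fr{d_u(x)}=0$ iff
  $\fr{d_v(x)}=0$. Together with $(\mathsf{C3})$, this shows that $f$
  is well defined and strictly increasing on a finite subset of
  $[0,1]$. Extend it to $[0,1]$ by linear interpolation, and to $\R$ by
  $f(s+1)=f(s)+1$. For a small clock $x$, we get
  $f(d_u(x))=\lfloor d_u(x)\rfloor+\fr{d_v(x)}=d_v(x)$. Any other clock
  is undefined in both $f\cdot u$ and $v$, or large in both, because
  $f\cdot u\approx v$ by~\eqref{eq:same-region}.
\end{proof}

We can therefore move the source of a step anywhere in its region, up
to large values, without changing the region of its target:

\begin{lemma}\label{lem:step}
  If $(q,u)\step{t,a}(q',u')$ and $u\approx v$, then there is a step
  $(q,z)\step{t',a}(q',z')$ with $z\equiv v$ and $z'\approx u'$.
\end{lemma}
\begin{proof}
  Take $f$ from Lemma~\ref{lem:align}. Then $g(s)=f(t+s)-f(t)$ is a
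  retiming too, and $f(t)\geq 0$. As $g(s-t)=f(s)-f(t)$, the dates of
  the valuation $g\cdot(u+t)$ are those of $f\cdot u$, decreased by
  $f(t)$. In other words, $(f\cdot u)+f(t)$ exists and equals
  $g\cdot(u+t)$. Let $\overline{u}$ and $\psi$ be the valuation and the
  guard that \eqref{eq:step} provides for the given step. Since
  $g(0)=0$ and $g\cdot\overline{u}\approx\overline{u}$, applying $g$ to
  \eqref{eq:step} gives
  \[
    (f\cdot u)+f(t)=(g\cdot\overline{u})[\pclock{a}:=0],\qquad
    g\cdot u'=(g\cdot\overline{u})[\hclock{a}:=0],\qquad
    g\cdot\overline{u}\models\psi .
  \]
  Hence $(q,f\cdot u)\step{f(t),a}(q',g\cdot u')$ is a step, with
  $f\cdot u\equiv v$ and $g\cdot u'\approx u'$.
\end{proof}

\section{Regions and the untimed language}\label{sec:regions}

\paragraph{Region automata}
We recall the construction under study.

\begin{definition}[\cite{GRS11}]
  Let $\cR$ be a partition of the set of valuations. The automaton
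  $RA(\exists,\cR,A)$ has states $Q\times\cR$. It has an edge
  $(q,r)\step{a}(q',r')$ iff there is a step $(q,u)\step{t,a}(q',u')$
  with $u\in r$ and $u'\in r'$. A state $(q,r)$ is initial if
  $q=q_{\mathit{in}}$ and all valuations in $r$ are initial. It is
  accepting if $q\in\alpha$ and all valuations in $r$ are final.
\end{definition}

When $\cR$ is the set of regions, this is the \emph{existential region
automaton} $\RegAut{A}$. A variant $\RegAutD{A}$, in which regions are
further split by diagonal constraints, is also considered in
\cite{GRS11}. To cover both, we let $\cR$ be any partition that refines
the regions.

\paragraph{Recognized language of existential region automata}
Our goal is the chain
\begin{equation}\label{eq:chain}
  \untime{L(A)}\subseteq L(RA(\exists,\cR,A))\subseteq
  L(\RegAut{A})\subseteq\untime{L(A)} .
\end{equation}
For the first inclusion, replace each valuation of an accepting run by
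its class in $\cR$. For the second, replace each class of an accepting
path by the region that contains it. Acceptance is preserved in both
cases, since by $(\mathsf{C1})$ a region that contains one initial
(or final) valuation contains only such valuations.

For the third inclusion, we split valuations in two. Write $v=(h,p)$,
where $h(a)=v(\hclock{a})$ and $p(a)=v(\pclock{a})$ for $a\in\Sigma$.
For a map $m:\Sigma\to\posreal\cup\{\bot\}$, let $m+t$ be $m$ with $t$
\emph{added} to every entry. In \eqref{eq:step}, with $v=(h,p)$ and
$v'=(h',p')$, the first equation forces the history part of
$\overline{v}$ to be $h+t$, and the second forces its prophecy part to
be $p'$. Thus, \eqref{eq:step} holds for some $\overline{v}$ iff
\begin{equation}\label{eq:split}
  h'=(h+t)[a:=0],\qquad p=p'[a:=0]+t,\qquad (h+t,p')\models\psi .
\end{equation}
(The middle equation ensures that $v+t$ exists.) Only two operations
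occur here, and both respect $\equiv$: for $t\geq 0$,
\begin{equation}\label{eq:congruence}
  m\equiv m'\quad\text{implies}\quad
  m+t\equiv m'+t\ \text{ and }\ m[a:=0]\equiv m'[a:=0].
\end{equation}

\begin{theorem}\label{th:main}
  For every path $(q_0,r_0)\step{a_0}\cdots\step{a_{n-1}}(q_n,r_n)$ of
  $\RegAut{A}$, there is a run
  $(q_0,V_0)\step{t_0,a_0}\cdots\step{t_{n-1},a_{n-1}}(q_n,V_n)$ of $A$
  with $V_i\in r_i$ for all $i$. Consequently,
  $L(\RegAut{A})\subseteq\untime{L(A)}$, and the four languages in
  \eqref{eq:chain} are equal.
\end{theorem}
\begin{proof}
  We first choose the delays. Pick any $v_0\in r_0$. Given
  $v_i\in r_i$ with $i<n$, apply Lemma~\ref{lem:step} to a step that
  witnesses the edge $(q_i,r_i)\step{a_i}(q_{i+1},r_{i+1})$. This gives
  a step $(q_i,z_i)\step{t_i,a_i}(q_{i+1},v_{i+1})$ with
  $z_i\equiv v_i$ and $v_{i+1}\in r_{i+1}$. Let $\psi_i$ be its guard,
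  and write $v_i=(h_i,p_i)$. Replacing $z_i$ by $v_i$ in
  \eqref{eq:split} and using \eqref{eq:congruence}, we obtain
  \begin{equation}\label{eq:approx}
    h_{i+1}\equiv(h_i+t_i)[a_i:=0],\quad
    p_i\equiv p_{i+1}[a_i:=0]+t_i,\quad
    (h_i+t_i,p_{i+1})\models\psi_i .
  \end{equation}
  We now keep the delays and solve these recurrences exactly:
  \begin{align*}
    H_0&=h_0, & H_{i+1}&=(H_i+t_i)[a_i:=0],\\
    P_n&=p_n, & P_i&=P_{i+1}[a_i:=0]+t_i .
  \end{align*}
  By \eqref{eq:congruence} and \eqref{eq:approx}, induction upwards
  from $0$ gives $H_i\equiv h_i$, and induction downwards from $n$
  gives $P_i\equiv p_i$. So $V_i=(H_i,P_i)$ lies in $r_i$. Moreover,
  $(H_i+t_i,P_{i+1})\equiv(h_i+t_i,p_{i+1})$, so it satisfies $\psi_i$.
  All of \eqref{eq:split} now holds, that is,
  $(q_i,V_i)\step{t_i,a_i}(q_{i+1},V_{i+1})$ is a step for each $i<n$.

  If the path is accepting, then $q_0=q_{\mathit{in}}$, $V_0\in r_0$ is
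  initial, $q_n\in\alpha$ and $V_n\in r_n$ is final. The run is then
  accepting, and it reads the same untimed word.
\end{proof}

\paragraph{An example}
The following \ecta, adapted from \cite{GRS11}, shows why no
bisimulation is needed. Take $\cmax=1$, the initial location $\ell_0$,
the accepting location $\ell_2$, and the edges
\[
  (\ell_0,b,\ \pclock{b}=1\wedge\pclock{a}>1,\ \ell_0),\qquad
  (\ell_0,b,\ \pclock{a}=1,\ \ell_1),\qquad
  (\ell_1,a,\ \mathsf{true},\ \ell_2).
\]
From the initial valuation with $\pclock{b}=0$ and $\pclock{a}=k$, for
an integer $k\geq 2$, the only untimed word accepted is $b^ka$. Yet all
these valuations lie in one region. Consider the path from this region
that accepts $b^4a$, and suppose that the proof of
Theorem~\ref{th:main} starts from the wrong valuation, with $k=2$. It
still chooses the delays $0,1,1,1,1$. The backward recurrence then adds
them up and returns $P_0(a)=4$. The starting valuation is an output of
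the construction, whereas a bisimulation would have to work from every
valuation of the region.

\section{Future work: infinite words}

Like the theorem of \cite{GRS11}, Theorem~\ref{th:main} concerns finite
words, and its backward recurrence starts from the last position. The
statement does not extend as it stands to infinite paths. In the
example, the region automaton can loop in $\ell_0$ forever. No run can
do so, since $\pclock{a}$ loses one unit between consecutive $b$'s and
must stay above $1$. Liveness with prophecy clocks is treated in
\cite{AGGS24b} under a non-Zeno assumption. We leave open whether
retimings also shorten that analysis.

\end{document}
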